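# The maximal length of the polynomial preimage of a curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Gamma\subset\mathbb C$ be a compact set of finite length, and let $p$ range over the monic polynomials of degree $n$. For a circle, Erdős, Herzog, and Piranian conjectured that $p^{-1}(\Gamma)$ is longest when $p(z)=z^n+a$. Tao proved this for large $n$, and Zhang for all $n$. We show that the phenomenon is not tied to the circle. For every convex curve, every piecewise $C^1$ graph without cusps, and every separated self-similar set of dimension one, all maximizers of large degree have the form $(z-z_0)^n+a$. For a segment this holds in every degree, while for general Ahlfors regular sets it is false. The method also proves, for large $n$, a second bound proposed by Erdős, Herzog, and Piranian: the diameters of the components of $\{|p|<1\}$ sum to at most $n2^{1/n}$.

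## 1. Introduction

### 1.1. The Erdős–Herzog–Piranian problem

Let $p$ be a monic polynomial of degree $n\ge2$, and let $\mu$ be a compactly supported finite measure on $\mathbb C$ without atoms. We study the quantity
$$\mathcal L(p):=\int\sum_{z:\,p(z)=w}\frac1{|p'(z)|}\,d\mu(w).$$
If $\mu$ is length measure $\mathcal H^1$ on a compact set $\Gamma$, then $\mathcal L(p)$ is the length of $p^{-1}(\Gamma)$. Call $p$ a *shifted power* if $p(z)=(z-z_0)^n+a$. In that case $\mathcal L(p)$ equals
$$U(a):=\int|w-a|^{\frac1n-1}\,d\mu(w).$$

For the unit circle, $p^{-1}(\Gamma)$ is the lemniscate $\{|p|=1\}$, and the conjecture of Erdős, Herzog, and Piranian [6, Problem 12] says that a shifted power maximizes $\mathcal L$. Table 1 records part of its history.

| Target $\Gamma$ | Upper bound | Degrees | Reference |
|---|---|---|---|
| unit circle | $74n^2$ | all | Pommerenke [12] |
| unit circle | $9.173n$ | all | Eremenko–Hayman [7] |
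| unit circle | $2\pi n$ | all | Danchenko [5] |
| unit circle | $2n+O(n^{7/8})$ | all | Fryntov–Nazarov [8] |
| circle | $\max U$ | large | Tao [14] |
| circle | $\max U$ | all | Zhang [15], computer-assisted |
| convex curves, tame and self-similar sets | $\max U$ | large | Theorem 1.1 |
| segment | $\max U$ | all | Theorem 1.5 |

*Table 1. Upper bounds for the length of $p^{-1}(\Gamma)$.*

For area, Crane [4] extended Pólya's inequality [11] from discs to arbitrary target sets. For length, the sharp results rely on special features of the circle: the lemniscate is an algebraic curve, and the circle has a large Möbius group. It is natural to ask whether these features are the reason that $z^n-1$ is extremal. We show that in high degree they are not.

### 1.2. Main results

Call $\Gamma$ *tame* if it is a finite union of simple rectifiable arcs such that the arcs meet only at endpoints, their unit tangents have one-sided limits everywhere, and the half-tangents issuing from any point of $\Gamma$ are distinct. Convex curves, polygons, and piecewise $C^1$ graphs without cusps are tame.

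**Theorem 1.1** (Main theorem). *Let $\Gamma$ be tame, or a self-similar set of dimension one whose pieces are disjoint. If $n$ is sufficiently large depending on $\Gamma$, then every monic $p$ of degree $n$ satisfies*
$$\mathcal H^1(p^{-1}(\Gamma))\le\max_{a\in\mathbb C}\int_\Gamma|w-a|^{\frac1n-1}\,d\mathcal H^1(w).$$
*Equality is possible only for shifted powers.*

The case of a circle is Tao's theorem, of which we thus obtain a new and shorter proof. The theorem also covers ellipses, squares, trees, and the four-corner Cantor set, which is purely unrectifiable.

We deduce it from a statement about measures. Dilating $\Gamma$ by $c$ multiplies the maxima of $\mathcal L$ and $U$ by $c^{1/n}$, so we may take $\Gamma$ to have diameter $1$. For $0<r'<r$ put
$$J(a,r,r'):=\int_{r'\le|w-a|<r}\frac{d\mu(w)}{|w-a|}.$$

**Definition 1.2.** The measure $\mu$ has *linear growth* if $\mu(D(w,r))\le C_0r$ for all discs $D(w,r)$. It is *regular* if moreover its support $\Gamma$ has diameter $1$ and $\mu(D(w,r))\ge r/C_0$ for $w\in\Gamma$, $r\le1$.

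A regular measure is *balanced* if for each $\varepsilon>0$ there is $C_\varepsilon$ with the following property. For every disc $B=D(v,r)$ with $v\in\Gamma$ and $r\le3$, there are $\theta_B\ge0$ and $a_B\in D(v,2r)$ such that
$$J(a,r_1,r_2)\le(\theta_B+\varepsilon)\log(r_1/r_2)+C_\varepsilon\qquad(a\in B,\ r_2<r_1\le r),\tag{1.1}$$
$$J(a_B,r,r_2)\ge\theta_B\log(r/r_2)-C_\varepsilon\qquad(r_2<r).\tag{1.2}$$

Informally, one point near $B$ is as dense as any point of $B$, over all smaller scales.

**Theorem 1.3.** *If $\mu$ is balanced and $n$ is sufficiently large, then every maximizer of $\mathcal L$ is a shifted power.*

Regularity alone does not suffice.

**Proposition 1.4.** *There is a compact connected set $\Gamma$, on which $\mathcal H^1$ has linear growth, such that for infinitely many $n$ no shifted power maximizes $\mathcal H^1(p^{-1}(\Gamma))$.*

For segments no restriction on the degree is needed.

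**Theorem 1.5** (Segments). *For every $n\ge2$ and every monic $p$ of degree $n$, the set $p^{-1}([-1,1])$ has length at most $2n$. Equality holds only for $p(z)=(z-z_0)^n$.*

Erdős, Herzog, and Piranian [6] also asked whether the diameters of the components of $\{|p|<1\}$ sum to at most $n2^{1/n}$, the value for $z^n-1$; see [2, Problem 511]. This does not follow from the length conjecture, which gives $n+2\log2+o(1)$ in place of $n+\log2+o(1)$.

**Theorem 1.6** (Sum of diameters). *If $n$ is sufficiently large and $p$ is monic of degree $n$, then the diameters of the components of $\{|p|<1\}$ sum to at most $n2^{1/n}$.*

**Remark 1.7.** We do not recover the small degrees in Zhang's theorem. We do not know whether Theorem 1.1 holds in every degree for convex curves, or whether Theorem 1.6 holds in every degree.

### 1.3. Methods of proof

A deformation due to Eremenko and Hayman [7] places the critical values of a maximizer on $\Gamma$. As in [14], we then show that $\mathcal L(p)$ falls short of $\max U$ by a multiple of the dispersion $\|p\|=\sum|\zeta|$ of the critical points $\zeta$. We split the preimage at the level $|p|=\rho^n$, where $\rho$ is a large multiple of $\|p\|/n$.

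In the inner region, $p$ looks like an exponential near most points. This bounds length by a multiple of $\int|p''/p'|$, and the multiple depends only on the logarithmic density of $\mu$. The use of $p''/p'$ goes back to [8]. The exponential picture appears as a heuristic for the circle in [14], which also introduced the defect in the triangle inequality as a source of gain.

The main new ingredient concerns the outer region, where we prove an inequality for each single fibre of $p$. If $p(0)=0$, the roots of $p(z)=w$ obey the exact identities
$$\sum_{p(z)=w}\log\frac{|z|}{|w|^{1/n}}=0,\qquad\sum_{p(z)=w}\frac{np(z)}{zp'(z)}=n.\tag{1.3}$$
The first is Vieta's formula. The second says that the residues of $1/(z(p(z)-w))$ sum to zero. Together they cancel every first-order gain in $\sum1/|p'(z)|$, and Mahler's inequality then extracts a loss from each distant critical point. Since this happens pointwise in $w$, the shape of $\Gamma$ plays no role.

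### 1.4. Organization of the paper

Section 2 fixes notation. Sections 3–6 develop the tools: maximizers, the triangle inequality, and the inner and outer bounds. Theorem 1.3 is proved in Section 7, and Theorem 1.1 and Proposition 1.4 in Section 8. Sections 9 and 10 prove Theorems 1.5 and 1.6.

## 2. Notation

### 2.1. Asymptotic notation

Throughout, $m:=n-1$ and $s:=1/n$. We write $X\ll Y$ or $X=O(Y)$ for $|X|\le CY$, where $C$ depends only on $C_0$ and on any subscripts. We write $X\asymp Y$ for $X\ll Y\ll X$. The letter $c$ denotes positive constants depending only on $C_0$, unless stated otherwise. Area measure is $dA$, and $|E|$ is the area of $E$.

### 2.2. Measures

Given $p$ and $\mu$, define
$$\ell(E):=\int\sum_{z\in E:\,p(z)=w}|p'(z)|^{-1}\,d\mu(w),$$
so that $\mathcal L(p)=\ell(\mathbb C)$. For $\mu$ of linear growth, Fubini's theorem gives
$$J(a,r,r')=\int_{r'}^r\mu(D(a,u))\frac{du}{u^2}+O(1).\tag{2.1}$$
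Hence $J\ll1+\log(r/r')$, and moving $a$ by $O(r')$ changes $J$ by $O(1)$. If $\mu$ is regular and $a\in\Gamma$, then
$$J(a,r,r')\ge C_0^{-1}\log(r/r')-O(1)\qquad(r\le1).\tag{2.2}$$

### 2.3. Polynomials

Sums over $\zeta,\zeta'$ range over the $m$ critical points of $p$, with multiplicity. We set $\psi:=p''/p'=\sum_\zeta(z-\zeta)^{-1}$.

We use Pólya's inequality [11], the area formula, and rearrangement:
$$|\{|p|\le t^n\}|\le\pi t^2,\qquad\int_{|p|\le R}|p'|^2\,dA=\pi nR^2,\qquad\int_E\frac{dA(z)}{|z-\zeta|^\gamma}\ll|E|^{1-\gamma/2},\tag{2.3}$$
the last for $\gamma\in\{1,3/2\}$. We also use Mahler's inequality [10]: for all $w\in\mathbb C$ and $r>0$,
$$\sum_\zeta\log^+\frac{|\zeta|}r\le\sum_{p(z)=w}\log^+\frac{|z|}r.\tag{2.4}$$

Call $p$ *normalized* if $p(0)=p'(0)=0$, all critical values lie in the closed unit disc, and $\zeta'=0$ minimizes $\sum_\zeta|\zeta-\zeta'|$ among the critical points $\zeta'$. Then $\{|p|\le1\}$ is connected and has capacity $1$, so it has diameter at most $4$ (see [13, §5.3]). In particular $|\zeta-\zeta'|\le4$. Given $\rho>0$, put
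$$\|p\|:=\sum_\zeta|\zeta|,\qquad\|p\|_{\rm in}:=\frac1m\sum_{\zeta,\zeta'}\min(|\zeta-\zeta'|,\rho),\qquad\|p\|_{\rm out}:=\sum_{|\zeta|\ge15\rho}|\zeta|.$$

**Lemma 2.1** (Splitting the dispersion). *If $p$ is normalized and $\rho\ge\min(2\|p\|/m,1)$, then $\|p\|\le32\|p\|_{\rm in}+2\|p\|_{\rm out}$.*

*Proof.* For each $\zeta'$ we have $\|p\|\le\sum_\zeta|\zeta-\zeta'|$. If $\rho\ge1$, this gives $\|p\|\le4\|p\|_{\rm in}$. Otherwise at least $m/2$ of the $\zeta'$ satisfy $|\zeta'|\le\rho$. For these,
$$\|p\|\le16\sum_\zeta\min(|\zeta-\zeta'|,\rho)+2\|p\|_{\rm out},$$
and we average over them. ∎

## 3. Maximizers

Call $p$ *centered* if its $z^{n-1}$ coefficient vanishes. The following construction is that of [7].

**Lemma 3.1** (Moving a critical value). *Let $p$ be monic and centered. Let $\Delta$ be a closed disc centered at a critical value $v$ and containing no other critical value. For small $\alpha\in\mathbb C$ there are centered monic polynomials $p_\alpha$ and homeomorphisms $\Phi_\alpha$ of $\mathbb C$, with $\Phi_0$ the identity, such that:*

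1. *$\Phi_\alpha(z)$ is holomorphic in $\alpha$, and equals $z+O_p(1/z)$ at infinity;*
2. *$\Phi_\alpha$ maps $p^{-1}(\mathbb C\setminus\Delta)$ conformally onto $p_\alpha^{-1}(\mathbb C\setminus\Delta)$, and $p_\alpha\circ\Phi_\alpha=p$ there;*
3. *the critical values of $p_\alpha$ are those of $p$, with $v$ replaced by $v+\alpha$.*

*Proof.* Let $h_\alpha(w)=w+\alpha\chi(w)$, where $\chi$ is smooth, is supported in the interior of $\Delta$, and equals $1$ near $v$. The Beltrami coefficient of $h_\alpha\circ p$ is small, supported in $p^{-1}(\Delta)$, and holomorphic in $\alpha$. By the Ahlfors–Bers theorem [1], there is a unique quasiconformal map $\Phi_\alpha(z)=z+O_p(1/z)$ with this coefficient, and it is holomorphic in $\alpha$. Take $p_\alpha=h_\alpha\circ p\circ\Phi_\alpha^{-1}$. ∎

**Lemma 3.2** (Critical values of a maximizer). *Let $\mu\ne0$ have linear growth and compact support $\Gamma$. On centered monic polynomials of degree $n$, the function $\mathcal L$ is continuous and tends to $0$ at infinity. Every maximizer has all its critical values in $\Gamma$.*

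*Proof.* Let $w=p(z)$, and let $\zeta$ be a critical point nearest to $z$, at distance $r$. On the segment $[z,\zeta]$ we have $|p'|\le2^m|p'(z)|$, so
$$|w-p(\zeta)|\le2^mr|p'(z)|.$$
Since $|p'(z)|\ge r^m$, it follows that
$$|p'(z)|^{-1}\le2^m|w-p(\zeta)|^{s-1}.\tag{3.1}$$
The integrands in $\mathcal L$ are therefore bounded in $L^q(\mu)$ for some $q>1$, and this gives continuity. If the critical points stay bounded and $p(0)\to\infty$, then (3.1) also gives $\mathcal L(p)\to0$.

If $m\ge2$ and the set of critical points has diameter $2R>0$, then $|p'(z)|\ge r^{m-1}R$. Hence $|p'(z)|^{-1}\le2^mR^{-1/m}|w-p(\zeta)|^{1/m-1}$, and $\mathcal L(p)\to0$ as $R\to\infty$.

Now suppose that a centered maximizer has a critical value outside $\Gamma$. Apply Lemma 3.1 with $\Delta$ disjoint from $\Gamma$. Then $\mathcal L(p_\alpha)=\int|\Phi_\alpha'|\,d\ell$. By Parseval's identity for $(\Phi_\alpha'(z))^{1/2}$, the mean of $|\Phi_\alpha'(z)|$ over a small circle $|\alpha|=\text{const}$ exceeds $1$ unless $\Phi'_\alpha(z)=1$ for all $\alpha$. Maximality therefore forces $\Phi_\alpha'=1$ on the support of $\ell$, which is an infinite compact set.

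The set $p^{-1}(\mathbb C\setminus\Delta)$ is connected, so $\Phi_\alpha$ is the identity on it. Thus $p_\alpha=p$, contradicting (3). ∎

For the circle, a strict variation of this kind is also used in [15].

## 4. The defect in the triangle inequality

The next lemma is a variant of [14, §7], in which the set $E$ need not contain a disc.

**Lemma 4.1.** *If $|E|\le\pi\rho^2$, then*
$$\frac1{2\pi}\int_E|\psi|\,dA\le m\rho-\frac1{64}\|p\|_{\rm in}.$$

*Proof.* We have $|\psi|\le\frac1m\sum_{\zeta,\zeta'}H_{\zeta,\zeta'}$, where
$$H=H_{\zeta,\zeta'}:=\frac12\Big|\frac1{z-\zeta}+\frac1{z-\zeta'}\Big|.$$
Put $h=\min(|\zeta-\zeta'|,\rho)$. It suffices to show that $\int_EH\le2\pi\rho-\pi h/32$. Write $r=|z-\zeta|$ and $r'=|z-\zeta'|$. Then
$$\int_EH\,dA\le\pi\rho+\int_{\mathbb C}(H-\rho^{-1})^+dA,$$
$$(H-\rho^{-1})^+\le H_1:=\tfrac12(r^{-1}-\rho^{-1})^++\tfrac12(r'^{-1}-\rho^{-1})^+,$$
and $\int H_1\,dA=\pi\rho$.

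Suppose $h>0$, and write $z=\zeta+u(\zeta'-\zeta)$. When $|u-\frac13|\le\frac13$ we have $|2u-1|\le|1-u|\le1$, so that $H\le1/(2r)$ and $r'\le|\zeta-\zeta'|$. This region contains a disc of diameter $h/2$ on which $r\le\rho/2$. On that disc,
$$H_1-(H-\rho^{-1})^+\ge\tfrac12\max(\rho^{-1},r'^{-1})\ge\frac1{2h}.$$
The disc has area $\pi h^2/16$, and the claim follows. ∎

## 5. The inner region

In this section $\mu$ has linear growth. For $0<\delta\le\infty$ define
$$\sigma:=\Big(\sum_\zeta|z-\zeta|^{-2}\Big)^{1/2},\qquad\tau:=\sigma+\frac{|p'|}\delta,\qquad\lambda:=|\psi|+\tau.$$
For non-critical $z$, let $\Delta_z:=D(z,1/(100\lambda(z)))$.

**Lemma 5.1** (Local upper bound). *On $\Delta_z$, each of the functions $|\cdot-\zeta|$, $\tau$, $\lambda$, $|p'|$ stays within a factor $1.1$ of its value at $z$, and $|p-p(z)|\le\delta$. Moreover, if $F,\tilde F\ge0$ satisfy $F(z')\le\tilde F(z)$ whenever $z'\in\Delta_z$, then*
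$$\int F\,d\ell\ll\int\tilde F\lambda\,dA.$$

*Proof.* The radius of $\Delta_z$ is at most $|z-\zeta|/100$ for each $\zeta$. Since $|\psi'|\le\sigma^2$, we have $|\psi-\psi(z)|\le\sigma(z)/90$ on $\Delta_z$. Hence $|\log(p'/p'(z))|\le1/50$ there, and the first assertion follows.

In addition, $p$ maps $\Delta_z$ injectively into a disc of radius $O(|p'(z)|/\lambda(z))$. Linear growth then gives $\ell(\Delta_z)\ll1/\lambda(z)$. For non-critical $z'$, every $z$ within $1/(200\lambda(z'))$ of $z'$ has $z'\in\Delta_z$. Therefore
$$F(z')\ll\int\tilde F(z)\lambda(z)^2\,1_{\Delta_z}(z')\,dA(z).$$
Now integrate against $d\ell(z')$. ∎

**Proposition 5.2** (Inner bound). *Let $\rho>0$, $\delta=\rho^n$, and $0\le\theta\le C_1$. Suppose that*
$$J(a,r_1,r_2)\le\theta\log(r_1/r_2)+C_1\qquad(|a|<3\delta,\ r_2<r_1\le\delta).$$
*Then for every $\varepsilon>0$,*
$$\ell(\{|p|\le\delta\})\le(\theta+\varepsilon)\Big(n\rho-\frac{\|p\|_{\rm in}}{64}\Big)+O_{C_1,\varepsilon}(n^{2/3}\rho).$$

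*Proof.* Let $E=\{|p|\le2\delta\}$, so that $|E|\le\pi(2^s\rho)^2$. Choose $R$ large, depending on $C_1$ and $\varepsilon$, and then choose $\eta$ small, depending on $R$, $C_1$, and $\varepsilon$. In this proof $o(1)$ denotes quantities tending to $0$ with $\eta$, uniformly for fixed $R$. Call $z$ *$\eta$-flat* if $\tau(z)\le\eta|\psi(z)|$.

*Step 1: points that are not flat.* At such points $\lambda\le2\tau/\eta$. By Lemma 5.1, they contribute $O(\eta^{-1}\int_E\tau\,dA)$. Hölder's inequality and (2.3) give
$$\int_E\sigma\,dA\le|E|^{1/3}\Big(\sum_\zeta\int_E|z-\zeta|^{-3/2}dA\Big)^{2/3}\ll n^{2/3}\rho,\qquad\int_E\frac{|p'|}\delta\,dA\ll n^{1/2}\rho.$$
This contribution is therefore acceptable.

*Step 2: the exponential model.* Let $z_0\in E$ be $o(1)$-flat. Put
$$\psi_0=\psi(z_0),\qquad u=\psi_0(z-z_0),\qquad b=p'(z_0)/\psi_0,\qquad a=p(z_0)-b.$$
Then $|b|=o(1)\delta$ and $|a|<3\delta$. For $|u|\le2R$ we have $\sigma(z)\le2\sigma(z_0)$. Integrating the bound $|\psi'|\le\sigma^2$ gives in turn
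$$\psi=(1+o(1))\psi_0,\qquad p'=(1+o(1))b\psi_0e^u,\qquad p-a=(1+o(1))be^u.\tag{5.1}$$
In particular these points are again $o(1)$-flat, and $|p-p(z_0)|=o(1)\delta$.

The function $\omega=\log((p-a)/b)$ equals $u+o(1)$ and has $u$-derivative $1+o(1)$. So it maps $\{|u|<R\}$ injectively into $\{|\omega|<R+1\}$. In this coordinate, $\ell$ is $(1+o(1))|\psi_0|^{-1}$ times the $2\pi i$-periodic lift of $d\mu(w)/|w-a|$.

Cover $\{|\omega|<R+1\}$ by at most $R+3$ rectangles of height $2\pi$, one in each horizontal strip, all contained in $\{|\omega|\le R+8\}$. Their widths sum to at most $(R+8)^2/2$. Each corresponds to an annulus about $a$ of outer radius at most $\delta$. The hypothesis therefore gives
$$\ell\big(D(z_0,R/|\psi_0|)\big)\le\frac{1+o(1)}{|\psi_0|}\Big(\frac{\theta(R+8)^2}2+C_1(R+3)\Big)\le\Big(\theta+\frac\varepsilon2\Big)\frac{R^2}{2|\psi_0|}.\tag{5.2}$$

*Step 3: averaging.* Let $z'$ be $\eta$-flat with $|p(z')|\le\delta$. By (5.1), applied at $z'$, every $z_0$ within $(1-o(1))R/|\psi(z')|$ of $z'$ is $o(1)$-flat, lies in $E$, and satisfies $|z'-z_0|<R/|\psi(z_0)|$. Hence
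$$1-o(1)\le\int\frac{|\psi(z_0)|^2}{\pi R^2}\,1_{|z'-z_0|<R/|\psi(z_0)|}\,dA(z_0),$$
where the integral is over the $o(1)$-flat points of $E$. Integrating against $d\ell(z')$ and using (5.2), we see that the flat points contribute at most
$$\frac{\theta+\varepsilon}{2\pi}\int_E|\psi|\,dA.$$
Finally apply Lemma 4.1 with radius $2^s\rho$, and note that $m2^s\le n$. ∎

## 6. The outer region

In this section $n\ge3$, $p$ is normalized with $\|p\|>0$, and
$$K\ge8,\qquad\rho=K\|p\|/m,\qquad\delta=\rho^n.$$
Define
$$\Lambda(z):=\frac1m\sum_\zeta\frac{|\zeta|}{|z-\zeta|},\qquad\kappa(z):=\frac{\|p\|}{m|z|},\qquad F:=\min(\Lambda,1)^2+\kappa^2,$$
$$x(z):=\frac{np(z)}{zp'(z)},\qquad y(z):=\log\frac{|z|}{|p(z)|^s}.$$

The approximation $x\approx1$ is also used in [14, §6]. We need it in the following form.

**Lemma 6.1.** *If $z\ne0$ and $\Lambda(z)\le1/4$, then $|x-1|\le2\Lambda$ and $y\le2\Lambda$. If $|p(z)|=t^n$ with $t\ge\rho$, then $|z|\ge t/2$ and $y\ge-\kappa$.*

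*Proof.* Put $\beta_\zeta=\zeta/(z-\zeta)$. Since $p(z)=z\int_0^1p'(uz)\,du$, we have
$$x=n\int_0^1\prod_\zeta\big(u-(1-u)\beta_\zeta\big)\,du.$$
Expanding the product and using the AM–GM inequality,
$$|x-1|\le n\int_0^1\big((u+(1-u)\Lambda)^m-u^m\big)\,du\le\frac\Lambda{1-\Lambda}.$$
Next, $ny=\sum_\zeta\log|1+\beta_\zeta|-\log|x|\le(m+4)\Lambda$.

Finally, AM–GM gives $|p'(z)|\le n(|z|+\|p\|/m)^m$. Integrating from $0$, we get $t\le|z|+\|p\|/m$, which implies the last two claims. ∎

**Proposition 6.2** (Fibrewise bound). *If $|w|\ge\delta$ and $w$ is not a critical value, then*
$$\sum_{p(z)=w}\frac1{|p'(z)|}\le|w|^{s-1}\Big(1-\frac1n\sum_\zeta\log^+\frac{|\zeta|}{e|w|^s}\Big)+O\Big(\sum_{p(z)=w}\frac{F(z)}{|p'(z)|}\Big).$$

*Proof.* Put $t=|w|^s$ and $\xi=e^y|x|$, so that $1/|p'(z)|=|w|^{s-1}\xi/n$ on the fibre. Unmarked sums are over the fibre. By (1.3),
$$\sum\xi=n+\sum G,\qquad G:=\xi-y-\operatorname{Re}x.$$
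Call a root *good* if $\Lambda\le1/4$, and *bad* otherwise.

At a good root, Lemma 6.1 gives $-\kappa\le y\le2\Lambda\le\frac12$. So $\xi\asymp1$ and $|z|\asymp t$, and
$$G=(e^y-1-y)+(e^y-1)(|x|-1)+(|x|-\operatorname{Re}x)\ll\Lambda^2+\kappa^2\ll F\xi.$$

At a bad root we have $F\ge1/16$ and $|x|\le2\xi$, and hence
$$G\le3\xi-(y-1)^++\frac{2\|p\|}{mt}.$$
By the second identity in (1.3), the number of bad roots equals
$$\sum_{\rm good}(\operatorname{Re}x-1)+\sum_{\rm bad}\operatorname{Re}x\le2\sum_{\rm good}\Lambda+2\sum_{\rm bad}\xi.$$
The factor $2\|p\|/(mt)$ is at most $1$, and it is $O(\kappa)$ at each good root. So its total over the bad roots is $O(\sum F\xi)$.

Since $(y-1)^+=0$ at good roots, we conclude that
$$\sum G\le-\sum(y-1)^++O\Big(\sum F\xi\Big).$$
Now apply (2.4) with $r=et$. ∎

**Lemma 6.3** (The error term). *If $\mu$ has linear growth, then*
$$\int_{|p|\ge\delta}F\,d\ell\ll\frac{\|p\|}{\sqrt K}.$$

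*Proof.* On the region of integration $|z|\ge\rho/2$. We use Lemma 5.1 with the parameter $\delta$ there set to $\infty$. Then
$$\lambda\le2\sum_\zeta|z-\zeta|^{-1}\le\frac{2m(1+\Lambda)}{|z|}.$$
Since $0$ is a critical point, $|z|$ and $F$ change by bounded factors on each $\Delta_z$. For $|z|\ge\rho/4$ we have $\kappa\le1$, and so $F(1+\Lambda)\ll\Lambda^{3/2}+\kappa^{3/2}$. Thus
$$\int_{|p|\ge\delta}F\,d\ell\ll\int_{|z|\ge\rho/4}\frac m{|z|}(\Lambda^{3/2}+\kappa^{3/2})\,dA.$$
Each of $\Lambda$ and $\kappa$ is $\|p\|/m$ times a convex combination of the functions $|z-\zeta|^{-1}$. By Jensen's inequality and (2.3),
$$\int_{|z|<r}(\Lambda^{3/2}+\kappa^{3/2})\,dA\ll(\|p\|/m)^{3/2}r^{1/2}.$$
Summing over dyadic $r\ge\rho/4$ gives $O(m(\|p\|/m)^{3/2}\rho^{-1/2})=O(\|p\|/\sqrt K)$. ∎

**Corollary 6.4** (Outer bound). *Suppose that $\mu$ has linear growth and obeys (2.2) at $a=0$. For $n$ large depending on $C_0$,*
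$$\ell(\{|p|>\delta\})\le\int_{|w|>\delta}|w|^{s-1}d\mu-c\|p\|_{\rm out}+O(\|p\|/\sqrt K).$$

*Proof.* Integrate Proposition 6.2 and use Lemma 6.3. If $|\zeta|\ge15\rho$, then $t_0:=|\zeta|/e^2$ satisfies $2\rho<t_0<1$. On the annulus $t_0/2\le|w|^s<t_0$, the logarithm attached to $\zeta$ is at least $1$. By (2.2), this critical point therefore contributes a loss of at least
$$\frac{t_0}{2n}J\big(0,t_0^n,(t_0/2)^n\big)\ge c|\zeta|.\qquad∎$$

## 7. Balanced measures

By Lemma 3.2, Theorem 1.3 follows from the next result. Indeed, we may translate in $z$ and in $w$ to make a maximizer normalized, and $\|p\|=0$ then means that $p(z)=z^n$.

**Theorem 7.1.** *Let $\mu$ be balanced, and let $n$ be sufficiently large. If $p$ is normalized and all its critical values lie in $\Gamma$, then*
$$\mathcal L(p)\le\max U-c\|p\|.$$

*Proof.* We may assume that $\|p\|>0$. We will choose $K$ large, then $\varepsilon$ small, and then $n$ large. Put
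$$\rho=\min(K\|p\|/m,1),\qquad\delta=\rho^n,\qquad B=D(0,3\delta).$$
Note that $0\in\Gamma$ and $n\rho\le2K\|p\|$. Take $\theta_B$ and $a_B$ from Definition 1.2. Letting $r_2\to0$ in (1.1) and (1.2), and comparing with (2.1) and (2.2), we find that $\theta_B+\varepsilon\ge1/C_0$ and $\theta_B\ll1$.

Proposition 5.2 gives
$$\ell(\{|p|\le\delta\})\le(\theta_B+2\varepsilon)n\rho-c\|p\|_{\rm in}+O_{\varepsilon,C_\varepsilon}(n^{2/3}\rho).\tag{7.1}$$
If $\rho<1$, Corollary 6.4 bounds the rest of $\ell$. If $\rho=1$, its conclusion is trivial, since then $\Gamma\subset\{|w|\le\delta\}$ and $\|p\|_{\rm out}=0$.

We compare these bounds with $U(a_B)$. Writing $r=3\delta$, Fubini's theorem and (1.2) give
$$\int_{|w-a_B|<r}|w-a_B|^{s-1}d\mu=\int_0^rsu^{s-1}J(a_B,r,u)\,du\ge r^s(n\theta_B-C_\varepsilon).$$
Since $|a_B|<6\delta$, we have $|w-a_B|^{s-1}=|w|^{s-1}+O(\delta|w|^{s-2})$ for $|w|>12\delta$. By linear growth, this error integrates to $O(\rho)$. Also, the annulus $\delta<|w|\le12\delta$ contributes $O(\rho)$ to $\int|w|^{s-1}d\mu$. Hence
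$$U(a_B)\ge\theta_Bn\rho+\int_{|w|>\delta}|w|^{s-1}d\mu-O_{C_\varepsilon}(\rho).$$

Combining this with (7.1), Corollary 6.4, and Lemma 2.1, we obtain
$$\mathcal L(p)-U(a_B)\le\Big(-c+O(K^{-1/2})+4\varepsilon K+O_{\varepsilon,C_\varepsilon}(Kn^{-1/3})\Big)\|p\|.$$
Here $c$ and the unsubscripted constant depend only on $C_0$. The stated order of choices completes the proof. ∎

## 8. Examples and a counterexample

### 8.1. Proof of Theorem 1.1

We check that $\mu=\mathcal H^1|_\Gamma$ is balanced when $\Gamma$ is rescaled to have diameter $1$. In this subsection, constants may depend on $\Gamma$.

*Tame sets.* Regularity is clear. Fix $\varepsilon>0$. Cut $\Gamma$ at a finite set $V$, containing all endpoints, into arcs on which arclength is at most $1+\varepsilon$ times chord length. Since there are no cusps, there is $c_\varepsilon>0$ such that $|w-w'|\ge c_\varepsilon\operatorname{dist}(w,V)$ whenever $w,w'$ lie on different arcs.

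Given $B=D(v,r)$, let $\theta_B$ be the maximum of $2$ and the valences of the points of $V\cap D(v,2r)$. Let $a\in B$, $h=\operatorname{dist}(a,V)$, and $u\le r$. After decreasing $c_\varepsilon$, we have the following two cases.

- If $u\le c_\varepsilon h$, then $D(a,u)$ meets at most one arc. It has measure at most $2(1+\varepsilon)u$.
- If $h/\varepsilon\le u\le c_\varepsilon$, then $D(a,u)$ lies in a disc of radius $(1+\varepsilon)u$ about a point of $V\cap D(v,2r)$. It has measure at most $\theta_B(1+\varepsilon)^2u$.

The remaining $u$ have measure $O_\varepsilon(1)$ with respect to $du/u$. By (2.1) this proves (1.1), with $O(\varepsilon)$ in place of $\varepsilon$.

For (1.2), let $a_B$ be a point of valence $\theta_B$ if $\theta_B>2$. Otherwise let it be a point of $\Gamma\cap B$ at distance $\gg_\varepsilon r$ from $V$. In either case $\mu(D(a_B,u))\ge\theta_Bu$ for all $u$ below a constant multiple of $r$, and (2.1) applies.

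*Self-similar sets.* Here $\Gamma$ is the disjoint union of sets $S_i(\Gamma)$, where the $S_i$ are similarities whose ratios sum to $1$. The measure $\mu$ is regular [9]. For a word $\mathbf i$, let $S_{\mathbf i}$ be the corresponding composition and $r_{\mathbf i}$ its ratio. The piece $S_{\mathbf i}(\Gamma)$ is at distance $\gg r_{\mathbf i}$ from the rest of $\Gamma$, so
$$J(S_{\mathbf i}a,r_{\mathbf i}r_1,r_{\mathbf i}r_2)=J(a,r_1,r_2)+O(1)\qquad(a\in\Gamma,\ r_1\le1).\tag{8.1}$$

The function $b(T)=\sup_{a\in\Gamma,\,r\le1}J(a,r,re^{-T})$ is subadditive. So $\theta_0=\lim b(T)/T$ exists, is positive by (2.2), and satisfies $b(T)\ge\theta_0T$. A center $a\notin\Gamma$ can be moved to the nearest point of $\Gamma$ at a cost of $O(1)$, because scales below that distance carry no mass. Thus (1.1) holds with $\theta_B=\theta_0-\varepsilon/2$.

By (8.1), for each $T$ there is $a\in\Gamma$ with $J(a,1,e^{-T})\ge\theta_0T-O(1)$. Choose $\mathbf i$ with $a\in S_{\mathbf i}(\Gamma)$ and $r_{\mathbf i}\asymp e^{-T}$, and let $a_*$ be the fixed point of $S_{\mathbf i}$. Then
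$$J(a_*,r_{\mathbf i}^k,r_{\mathbf i}^{k+1})\ge\theta_0T-O(1)$$
for $k=0$, and hence for all $k$ by (8.1). Fixing $T$ large, we get
$$J(a_*,1,r')\ge(\theta_0-\varepsilon/2)\log(1/r')-O_\varepsilon(1).$$
For (1.2), let $a_B$ be the copy of $a_*$ in a piece of diameter $\asymp r$ contained in $B$. ∎

### 8.2. Proof of Proposition 1.4

Constants here are absolute. Let $M$ be a large integer, and let $n_1<n_2<\cdots$ be even integers, increasing rapidly in terms of $M$. Put
$$\mathcal R_k=\{e^{-j/M}:j\in\mathbb Z,\ Mn_k/2\le j\le Mn_k\}.$$
Let $\Gamma$ be the union of $[0,1]$ and the circles $|w|=R$ with $R\in\bigcup_k\mathcal R_k$. This set is compact and connected, and it has linear growth with constant $O(M)$.

Fix $n=n_k\ge M$. The circle of radius $R$ contributes $R^s\phi(|a|/R)$ to $U(a)$, where $\phi(u)=\int_0^{2\pi}|e^{i\vartheta}-u|^{s-1}d\vartheta$. We have

- $\phi(u)\le2\pi+O(u)$ for $u\le1/2$;
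- $\phi(u)\ll\min\big(n,\,1+\log^+\frac1{|1-u|}\big)$ for $1/2<u<2$;
- $\phi(u)\le2\pi$ for $u\ge2$.

Hence $\sum_R(\phi(|a|/R)-2\pi)^+\ll M+n$. The segment contributes $O(n)$. By the rapid growth of the $n_j$, so does the sum of $R^s$ over $R\notin\mathcal R_k$. Therefore
$$\max U\le2\pi\sum_{R\in\mathcal R_k}R^s+O(n).$$

Now take $p(z)=(z^2-e^{-3})^{n/2}$. For $R\in\mathcal R_k$ we have $t=R^s\in[e^{-1},1]$. By Parseval's identity, the curve $|p|=R$ has length
$$t\int_0^{2\pi}|1+e^{-3}t^{-2}e^{i\vartheta}|^{-1/2}d\vartheta\ge2\pi t\,(1+e^{-6}/16).$$
Since $\sum_{R\in\mathcal R_k}R^s\gg Mn$, we get $\mathcal L(p)>\max U$ when $M$ is large. ∎

## 9. Segments

We prove Theorem 1.5. Let $p$ be a centered maximizer for $\Gamma=[-1,1]$, and put $f(w)=\sum_{p(z)=w}|p'(z)|^{-1}$. By Lemma 3.2, the critical values $v_\zeta=p(\zeta)$ lie in $[-1,1]$.

We first bound the preimage of a long segment by counting intersections with lines, as in [8, §5] and [15]. For large $R$, the set $p^{-1}(\mathbb R\setminus[-R^n,R^n])$ consists of $2n$ disjoint arcs. The $j$th arc is asymptotic to the ray $\{re^{i\pi j/n}:r>R\}$, and it starts at a point $z_j$ within $O_p(1/R)$ of $e_j=Re^{i\pi j/n}$.

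Almost every line meets $p^{-1}(\mathbb R)$ in at most $n$ points, and meets $\{\operatorname{Im}z^n=0\}$ in exactly $n$ points. If such a line crosses the $j$th ray, then it crosses either the $j$th arc or the segment $[e_j,z_j]$. So it meets $p^{-1}([-R^n,R^n])$ no more often than it meets the segments $[0,e_j]$ and $[e_j,z_j]$ in total. Crofton's formula [3] expresses length as a fixed multiple of the integral, over all lines, of the number of intersections. It yields
$$\int_{-R^n}^{R^n}f(w)\,dw\le2nR+O_p(1/R).\tag{9.1}$$

Next we bound the two outer parts from below. We have $\prod_{p(z)=w}|p'(z)|=n^n\prod_\zeta|w-v_\zeta|$, so AM–GM gives $f(w)\ge\prod_\zeta|w-v_\zeta|^{-s}$. For $w>1$, a second application gives
$$f(w)+f(-w)\ge2\prod_\zeta(w^2-v_\zeta^2)^{-s/2}\ge2w^{s-1}.$$
The right side has integral $2n(R-1)$ over $[1,R^n]$. Subtracting from (9.1) and letting $R\to\infty$ gives $\mathcal L(p)\le2n$.

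The inequality is strict unless every $v_\zeta$ vanishes. In that case every zero of $p'$ is a zero of $p$, and counting multiplicities shows that $p$ has a single zero. ∎

## 10. The sum of diameters

We prove Theorem 1.6. Let $\Sigma(p)$ be the sum of the diameters of the components of $\{|p|<1\}$. All constants in this section are absolute, apart from those with subscripts.

### 10.1. Reduction

The function $\Sigma$ is upper semicontinuous. Indeed, let $p_k\to p$, and pass to a subsequence along which the closures of the components converge to continua. Each component $C$ of $\{|p|<1\}$ is exhausted by exactly one of these sequences of components. Near a point of $\overline C$ that is not a critical point on the lemniscate, the set $\{|p_k|<1\}$ eventually lies in that sequence. So, up to finitely many points, each limiting continuum is the union of the sets $\overline C$ assigned to it. Its diameter is at most the sum of theirs.

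Also $\Sigma(p)$ is at most half the length of the lemniscate. By Lemma 3.2, the centered maximizers of $\Sigma$ thus form a nonempty compact set. Choose one that minimizes $\sum_\zeta\big||p(\zeta)|-1\big|$.

Suppose that it has a critical value off the unit circle, and apply Lemma 3.1 with $\Delta$ disjoint from the circle. Then
$$\Sigma(p_\alpha)=\sum_C\max_{z,z'\in\partial C}|\Phi_\alpha(z)-\Phi_\alpha(z')|$$
is subharmonic in $\alpha$ and maximal at $0$, hence constant. So the critical value can be moved towards the circle, contrary to the choice of $p$.

All critical values therefore lie on the circle. After affine changes of $z$ and $w$, we may replace the unit disc by the disc $B_0$ with diameter $[0,1]$, and assume that $p$ is normalized. Then $p^{-1}(B_0)$ has $n$ components $\Omega_j=g_j(B_0)$, where the $g_j$ are univalent inverse branches, continuous on $\overline{B_0}$. We must show that $\sum_j\operatorname{diam}\Omega_j\le n$.

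If $\|p\|=0$, each $\Omega_j$ lies in a sector of radius $1$ and opening $\pi/n$, and we are done. Otherwise let $\rho=K\|p\|/m$ and $\delta=\rho^n$, with $K$ large.

For $\Gamma=\partial B_0$ we have $\max U=\int_0^\pi(\sin\vartheta)^{s-1}d\vartheta=2n+O(1)$. If $\rho>1/2$, Theorem 7.1 gives
$$\sum_j\operatorname{diam}\Omega_j\le n+O(1)-cn/K,$$
which suffices for large $n$. So we assume that $\rho\le1/2$.

### 10.2. A bound for one component

Fix $j$ and write $g=g_j$. Put $L(r)=\int_\delta^r|g'(w)|\,dw$ and $S_j=L(1)$. Fix a small absolute constant $c_*>0$, and call a point $z\in\partial\Omega_j$ *clean* if $|p(z)|\ge\delta$ and $\Lambda(z)\le c_*$. Define:

- $I_j$, the length of $\partial\Omega_j\cap\{|p|\le\delta\}$;
- $B_j$, the length of the part of $\partial\Omega_j\cap\{|p|\ge\delta\}$ that is not clean;
- $\gamma_j$, the length of $g(B_0\cap\{|w|=\delta\})$;
- $\Lambda_j$, the supremum of $\Lambda$ over clean points with $|p|>e^{-2}$, or $0$ if there are none.

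**Lemma 10.1.** *Let $z=g(w)$ be clean. For $w'\in\overline{B_0}$ with $\big|\log|w'/w|\big|\le10$,*
$$w'g'(w')=\frac zn\Big(\frac{w'}w\Big)^s\big(1+O(\Lambda(z))\big),\qquad\Lambda(g(w'))\asymp\Lambda(z).$$

*Proof.* If $|\zeta|<|z|/2$, then $|z-\zeta|\ge|z|/2$. Otherwise $|z-\zeta|\ge|\zeta|/(m\Lambda(z))\ge|z|/(2nc_*)$. So on $D(z,100|z|/n)$ we have $\Lambda\asymp\Lambda(z)$, and $x=1+O(\Lambda(z))$ by Lemma 6.1.

On this disc $d\log p/d\log z=n/x$. Hence $\log p$ is injective there, and its image contains the disc of radius $50$ about $\log w$. The inverse agrees with $g$ on the connected set of $w'$ in question. Integrating $d\log g/d\log w'=x/n$ gives the claim. ∎

**Lemma 10.2.** *We have*
$$\operatorname{diam}\Omega_j\le\tfrac12I_j+S_j+O(B_j+\gamma_j+\Lambda_j/n).$$

*Proof.* Take two boundary points realizing the diameter. At a cost of $2B_j$, we may slide each along the boundary until it is clean or satisfies $|p|\le\delta$.

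We claim that each clean point $z=g(w)$ has a *foot* $r\in[\delta,1]$, by which we mean that
$$|z-g(r)|\le\min\big(L(r),S_j-L(r)\big)+O(\gamma_j+\Lambda_j/n).\tag{10.1}$$
Put $b=|z|/n$. In the range of Lemma 10.1, $|w'g'(w')|$ is within one percent of $b$.

Suppose first that $|w|\le e^{-2}$, and take $r=|w|$. Integrating along a circular arc gives $|z-g(r)|\le1.6b$, while $S_j-L(r)\ge1.9b$. If $r\ge e^2\delta$, then also $L(r)\ge1.9b$. If not, then $b\ll\gamma_j$. This proves (10.1) in this case.

Now suppose that $|w|>e^{-2}$, and take $r=e^{-4}$. Write $w=ue^{i\vartheta}$, so that $u=\cos\vartheta$ and $\log(1/u)\ge\vartheta^2/2$. Then
$$|w^s-r^s|^2\le(u^s-r^s)^2+u^sr^ss^2\vartheta^2,$$
$$(1-r^s)^2-(u^s-r^s)^2\ge(1-u^s)(1-r^s)\ge\frac{su^s\vartheta^2}2\cdot4sr^s.$$
Thus $|w^s-r^s|\le1-r^s$. Integrating the formula of Lemma 10.1, and using $b\ll1/n$, we get
$$|z-g(r)|\le S_j-L(r)+O(\Lambda_j/n).$$
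Moreover $S_j-L(r)\le4.1b\le L(r)$, where the last bound comes from the interval $[e^{-9},e^{-4}]$. This proves (10.1).

If both points are clean, with feet $r_1\le r_2$, then up to the error term their distance is at most
$$L(r_1)+\big(L(r_2)-L(r_1)\big)+\big(S_j-L(r_2)\big)=S_j.$$
A boundary point with $|p|\le\delta$ lies within $\frac12I_j+\gamma_j$ of $g(\delta)$, which handles the mixed case. Two such points lie on a closed curve of length $I_j+\gamma_j$, so they are within $\frac12(I_j+\gamma_j)$ of each other. ∎

### 10.3. Summation

Lemma 6.3, for arclength on $\partial B_0$, gives $\sum_jB_j\ll\|p\|/\sqrt K$.

The same lemma, for arclength on $\{|w|=\delta\}$, bounds the part of $\sum_j\gamma_j$ where $\Lambda>1/4$ by $O(\|p\|/\sqrt K)$. On the remaining part, Lemma 6.1 gives $1/|p'|\ll\rho/(n\delta)$, so this part is $O(\rho)$.

For each $j$ with $\Lambda_j>0$, Lemma 10.1 shows that $g_j(D(\frac12,\frac18))$ has area $\asymp n^{-2}$, and that $\Lambda\asymp\Lambda_j$ on it. These sets are disjoint, and their union $E$ has area $O(1/n)$. By (2.3),
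$$\sum_j\frac{\Lambda_j}n\ll n\int_E\Lambda\,dA\ll\frac{\|p\|}{\sqrt n}.$$

For the main terms, apply Proposition 5.2 to arclength on $\partial B_0$. By Section 8.1 we may take $\theta=2+\varepsilon$. Also apply Corollary 6.4 to arclength on $[0,1]$. This gives
$$\tfrac12\sum_jI_j\le(1+\varepsilon)n\rho-c\|p\|_{\rm in}+O_\varepsilon(n^{2/3}\rho),$$
$$\sum_jS_j\le n(1-\rho)-c\|p\|_{\rm out}+O(\|p\|/\sqrt K).$$
By Lemmas 10.2 and 2.1,
$$\sum_j\operatorname{diam}\Omega_j\le n+\Big(-c+O(K^{-1/2}+\varepsilon K)+O_\varepsilon(Kn^{-1/3})\Big)\|p\|.$$
Choosing $K$, then $\varepsilon$, then $n$, we obtain Theorem 1.6. ∎
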